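\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Complete minimal Legendrian submanifolds beyond the first gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C24, 53C38, 53C42}
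\keywords{Minimal Legendrian submanifold, pinching, second gap, Calabi product,
evolving quadrics, Ricci curvature}

\begin{document}

\begin{abstract}
Let $M^n$, $n\ge3$, be a complete minimal Legendrian submanifold of
$\Sph^{2n+1}$ with second fundamental form $B$, and put $c_n=(n-1)(n+2)/n$.
Luo, Sun and Yin classified the closed ones with $|B|^2\le c_n$. We extend the
classification past this sharp constant: there is $\varepsilon_n>0$ such that
$|B|^2\le c_n+\varepsilon_n$ forces $M$ to be totally geodesic or the link of
one of Joyce's evolving-quadric cones. A second gap theorem for the Calabi
torus follows. We also prove two optimal results under $\Ric\ge0$. If the
universal cover is noncompact and $\sup|B|^2<2n+2-4/(n-1)$, then $M$ covers the
Calabi torus. If $n=3$, then with no further assumption $M$ is totally
geodesic, flat, or a cover of the Calabi torus.
\end{abstract}
\maketitle

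\section{Introduction}

Let $S=|B|^2$ be the squared norm of the second fundamental form of a closed
minimal submanifold $M^n$ of a unit sphere. By the work of Simons \cite{Simons},
$\max S$ is either zero or bounded away from zero. For $n\ge3$ the optimal
lower bound in arbitrary codimension is $n$, as Ge, Jia and Li \cite{GJL}
recently showed. Once such a first gap is known, one asks what lies just above
it. For hypersurfaces this is the second gap problem, whose study goes back to
Peng and Terng \cite{PT}.

We study this question for minimal Legendrian immersions
$F:M^n\to\Sph^{2n+1}\subset\C^{n+1}$. These are the links of special Lagrangian
cones, and the horizontal lifts of minimal Lagrangian immersions in
$\mathbb{CP}^n$. All manifolds are connected. We say that $F$ is
\emph{modelled on} an immersion $F'$ if the lift of $F$ to the universal cover
$\widetilde M$ agrees with $F'$ up to a diffeomorphism and a unitary
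transformation. The basic example is the Calabi immersion
\begin{equation}\label{eq:calabi}
 F_0(\theta,x)=\Bigl(\frac{e^{in\theta}}{\sqrt{n+1}},
 \sqrt{\frac n{n+1}}\,e^{-i\theta}x\Bigr),\qquad
 (\theta,x)\in\R\times\Sph^{n-1}.
\end{equation}
Its image is the Calabi torus, and it has $S\equiv c_n:=(n-1)(n+2)/n$.

Yamaguchi, Kon and Miyahara \cite{YKM} proved that a closed minimal Legendrian
surface with $S\le c_2=2$ has $S\equiv0$ or $S\equiv2$. Luo and Sun
\cite{LuoSun} conjectured the analogue in higher dimensions. Characterizations
of the Calabi torus involving more than the norm of $B$ were given in
\cite{LSY1,WuYang}, and a related sphere theorem in \cite{CuiSun}. The
conjecture was settled by Luo, Sun and Yin.

\begin{theorem}[{\cite[Theorem 1.2]{LSY}}]\label{thm:LSY}
A minimal Legendrian immersion of a closed manifold $M^n$, $n\ge3$, with
$S\le c_n$ is totally geodesic or modelled on $F_0$.
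\end{theorem}

This conclusion fails as soon as $c_n$ is increased, because $F_0$ belongs to a
family found by Joyce \cite{Joyce}. Let $w=(w_0,\dots,w_n)$ solve
\begin{equation}\label{eq:ode}
 w_0'=\overline{W}/\overline{w_0},\qquad
 w_j'=-\overline{W}/\overline{w_j}\quad(1\le j\le n),\qquad
 W=w_0w_1\cdots w_n,
\end{equation}
with $\im W(0)\ne0$. Then
\begin{equation}\label{eq:joyce}
 F_w(t,x)=\frac{(w_0(t),w_1(t)x_1,\dots,w_n(t)x_n)}
 {|(w_0(t),w_1(t)x_1,\dots,w_n(t)x_n)|},\qquad(t,x)\in\R\times\Sph^{n-1},
\end{equation}
is a complete minimal Legendrian immersion. For every $\varepsilon>0$ this
family contains closed examples with $c_n<\max S<c_n+\varepsilon$
(Remark~\ref{rem:examples}). Our main theorem says that nothing else appears
above the first gap, even among complete submanifolds.

\begin{theorem}\label{thm:main}
For each $n\ge3$ there is $\varepsilon_n>0$ with the following property. If
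$F:M^n\to\Sph^{2n+1}$ is a complete minimal Legendrian immersion with
\[
 S\le c_n+\varepsilon_n,
\]
then $F$ is totally geodesic or modelled on one of the immersions $F_w$.
\end{theorem}

The pointwise bound can be weakened to a local $L^{n/2}$ bound on $(S-c_n)_+$;
see Remark~\ref{rem:integral}. Since the $F_w$ are explicit, several gap
theorems follow.

\begin{corollary}\label{cor:gap}
Let $F$ be as in Theorem~\ref{thm:main} and not totally geodesic. Then
$\widetilde M$ is diffeomorphic to $\R\times\Sph^{n-1}$. Moreover, $F$ is
modelled on $F_0$ under any one of the following conditions:
\[
 S\le c_n;\qquad c_n\le S\le c_n+\varepsilon_n;\qquad
 S\text{ is constant};\qquad \Ric\ge0.
\]
\end{corollary}

The first condition gives Theorem~\ref{thm:LSY} for complete manifolds. The
next two give a second gap theorem of Peng--Terng type. The last is implied by
the first, and under it we can go further with optimal constants. Put
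\[
 d_n=2n+2-\frac4{n-1}=c_n+\frac{n+1}{n}\,c_{n-1}.
\]

\begin{theorem}\label{thm:ricci}
Let $F:M^n\to\Sph^{2n+1}$, $n\ge3$, be a complete minimal Legendrian immersion
with $\Ric\ge0$.
\begin{enumerate}
\item[(a)] If $\widetilde M$ is noncompact and $\sup S<d_n$, then $F$ is
modelled on $F_0$.
\item[(b)] If $n=3$, then $F$ is totally geodesic, modelled on $F_0$, or flat.
\end{enumerate}
\end{theorem}

In the flat case $F$ covers the Clifford torus, by Ejiri's theorem
\cite{Ejiri}. For closed three-manifolds, earlier classifications assumed
$S\le10/3$ \cite{LSY}, $\Ric\ge\frac34g$ \cite{MRU}, or nonnegative sectional
curvature \cite{Ohnita,Urbano}. Each of these implies $\Ric\ge0$.

The hypotheses of Theorem~\ref{thm:ricci} are sharp. The examples of
Remark~\ref{rem:examples} show that $\Ric\ge0$ cannot be relaxed to
$\Ric\ge-\varepsilon g$ for any $\varepsilon>0$. The Calabi product of a point
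and the $(n-1)$-dimensional Calabi immersion has $\Ric\ge0$, $S\equiv d_n$ and
noncompact universal cover. The minimal immersion of $SU(3)/SO(3)$ \cite{MRU}
has $\Ric>0$ and $S=35/4<d_5$, so noncompactness cannot be omitted from (a).

\begin{remark}
The constant $\varepsilon_n$ comes from a compactness argument, and we obtain
no numerical value for it. The Calabi product just mentioned shows that
$c_n+\varepsilon_n<d_n$. The optimal threshold in Theorem~\ref{thm:main}
remains open.
\end{remark}

The proof of Theorem~\ref{thm:main} has three steps. First, a flux argument and
the splitting theorem extend Theorem~\ref{thm:LSY} to complete manifolds. By
compactness, the cubic form $\sigma$ of a slightly less pinched immersion is
then uniformly close to that of $F_0$, and so has a well-defined axis $e$.
Second, we prove a Simons-type inequality for the restriction of $\sigma$ to
$e^\perp$. Its error terms vanish with this restriction, so the maximum
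principle shows that $\sigma$ has a linear factor. Third, a linear factor
forces a foliation by quadrics in Lagrangian planes. For special Lagrangian
three-folds in $\C^3$, this last link was discovered by Bryant
\cite[Theorem~4]{Bryant}. We use Theorem~\ref{thm:LSY} as a quoted result.

Section~\ref{sec:prelim} collects the structure equations, and
Section~\ref{sec:quadrics} studies and characterizes the immersions $F_w$. The
two parts of Theorem~\ref{thm:ricci} are proved in
Sections~\ref{sec:noncompact} and~\ref{sec:three}. Theorem~\ref{thm:main} and
Corollary~\ref{cor:gap} are proved in Section~\ref{sec:main}.

\section{The cubic tensor and its structure equations}\label{sec:prelim}

We recall the basic identities and the compactness theorem. We then split the
Codazzi equation along a critical direction of the cubic form.

Let $D$ be the flat connection of $\C^{n+1}$ and $\langle\,,\rangle$ the real
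inner product. We identify tangent vectors with their images under $dF$, and
sum over repeated indices. Put
\[
 \sigma(X,Y,Z)=\langle B(X,Y),iZ\rangle=\langle A_XY,Z\rangle,\qquad
 G_{ij}=\sigma_{iab}\sigma_{jab},\qquad T=\nabla\sigma .
\]
Both $\sigma$ and $T$ are totally symmetric and trace-free, and
$S=|\sigma|^2=\tr G$. The Gauss formula, the Gauss equation and the Simons
identity read as follows (see \cite[Section 2]{LSY}):
\begin{gather}
 D_XY=\nabla_XY+iA_XY-\langle X,Y\rangle F,\label{eq:gaussformula}\\
 R(X,Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y+[A_X,A_Y]Z,\qquad
 \Ric=(n-1)g-G,\label{eq:gauss}\\
 \Delta\sigma_{ijk}=(n+1)\sigma_{ijk}-G_{ia}\sigma_{ajk}-G_{ja}\sigma_{iak}
 -G_{ka}\sigma_{ija}+2\tr(A_iA_jA_k).\label{eq:simons}
\end{gather}
By \cite[Lemma 2.1]{LSY} (for $n=2$ one has $G=\frac12Sg$),
\begin{equation}\label{eq:gram}
 G\le\frac n{n+2}Sg,\qquad\text{that is,}\qquad
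 \Ric\ge\frac n{n+2}(c_n-S)g .
\end{equation}

We use the following standard compactness property. A sequence of pointed
complete minimal Legendrian immersions $(M_m,F_m,p_m)$ with $S$ uniformly
bounded has a subsequence converging smoothly to a complete one
$(M_\infty,F_\infty,p_\infty)$. This means that there are embeddings $\phi_m$
of an exhausting sequence of open subsets of $M_\infty$ into $M_m$, with
$\phi_m(p_\infty)=p_m$ and $F_m\circ\phi_m\to F_\infty$ in
$C^\infty_{\rm loc}$. Indeed, the bound on $B$ gives graphical charts of
uniform size and a lower bound for the injectivity radius. Elliptic estimates
bound all derivatives of $B$, and the Cheeger--Gromov theorem applies.

Now let $e$ be a smooth unit vector field with $A_ee=ae$ for a function $a$.
Let $\HH=e^\perp$, with the projected connection $\nabla'$, and put
\[
 A=\sigma(e,\cdot,\cdot)|_\HH,\qquad P=\sigma|_\HH,\qquad
 h(X)=\nabla_Xe,\qquad k=h(e).
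\]
We also regard $A$ as an endomorphism of $\HH$. The \emph{transverse cubic}
$P$ is trace-free, because $\sigma(e,e,\cdot)$ vanishes on $\HH$. For
$v\in\HH$ and a symmetric bilinear form $H$ on $\HH$, write
\[
 (v\odot H)(X,Y,Z)=\langle v,X\rangle H(Y,Z)+\langle v,Y\rangle H(X,Z)
 +\langle v,Z\rangle H(X,Y).
\]
A section $Y$ of $\HH$ satisfies $\nabla_XY=\nabla'_XY-\langle h(X),Y\rangle e$.
Differentiating $\sigma(e,e,Y)=0$ and the definitions of $A$ and $P$ therefore
gives, for every $X\in TM$ and as tensors on $\HH$,
\begin{align}
 T(e,e,\cdot,X)&=\langle(a-2A)h(X),\cdot\rangle,\label{eq:T1}\\
 T(e,\cdot,\cdot,X)&=\nabla'_XA-P(h(X),\cdot,\cdot),\label{eq:T2}\\
 T(\cdot,\cdot,\cdot,X)&=\nabla'_XP+h(X)\odot A.\label{eq:T3}
\end{align}
The next lemma exploits the symmetry of the left side of \eqref{eq:T3}.

\begin{lemma}\label{lem:alg}
Let $A$ be a definite symmetric form and $h$ a bilinear form on $\R^m$,
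$m\ge2$. The tensor
$h_{\beta\epsilon}A_{\gamma\delta}+h_{\gamma\epsilon}A_{\beta\delta}
+h_{\delta\epsilon}A_{\beta\gamma}$
is totally symmetric if and only if $h$ is a multiple of $A$.
\end{lemma}

\begin{proof}
The statement is invariant under $GL(m)$ and under $A\mapsto-A$, so let $A=I$.
Contracting $\beta,\gamma$ gives $(m+2)h$. Contracting $\gamma,\epsilon$ gives
$h+h^{\mathsf T}+(\tr h)I$. Total symmetry makes these equal and symmetric, so
$mh=(\tr h)I$. The converse is clear.
\end{proof}

\section{Evolving quadrics}\label{sec:quadrics}

We locate the immersions $F_w$ relative to the value $c_n$, and then
characterize them by the vanishing of the transverse cubic.

\subsection{The models}

The construction is that of \cite[Section 5]{Joyce}; we include the short
verification. From \eqref{eq:ode},
\[
 (|w_0|^2)'=-(|w_j|^2)'=2\re W,\qquad
 W'=|W|^2\Bigl(|w_0|^{-2}-\sum_{j\ge1}|w_j|^{-2}\Bigr)\in\R .
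\]
So $\tau=\im W\ne0$ and $\alpha_j=|w_0|^2+|w_j|^2$ are constant. Hence $w$
exists for all time and stays in a compact subset of $(\C^*)^{n+1}$. The
function $u=|w_0|^2$ satisfies
\[
 u'^2=4(p(u)-\tau^2),\qquad u''=2p'(u),\qquad p(u)=u\prod_{j\ge1}(\alpha_j-u).
\]
As $\log p$ is strictly concave on $(0,\min\alpha_j)$, $u$ is constant or
periodic.

Put $\epsilon_0=1$ and $\epsilon_j=-1$ for $j\ge1$. The cone over $F_w$ is
parametrized by $\Psi(t,y)=(w_j(t)y_j)_j$, where $y$ ranges over
$\mathcal Q=\{y\in\R^{n+1}:\sum\epsilon_jy_j^2=0,\ y_0>0\}$. We have
\begin{equation}\label{eq:Psit}
 \Psi_t=\overline W\,(\epsilon_jy_j/\overline{w_j})_j .
\end{equation}
Each slice $\Psi(t,\mathcal Q)$ lies in a Lagrangian plane, and $\Psi_t$ is
Hermitian orthogonal to its tangent vectors $(w_jv_j)_j$, $v\in T_y\mathcal Q$.
The complex determinant of a tangent frame is $W\overline W$ times a real
determinant. Thus the cone is special Lagrangian, and $F_w$ is minimal
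Legendrian. Its metric depends on $t$ only through $u$, so it is complete.

Put $b_j=|w_0|^2/|w_j|^2$ and $\beta=\sum_{j\ge1}b_j$. Then
$u''=2|W|^2(1-\beta)/u$. If $\re W=0$ and all $b_j=1/n$ at some time, then $u$
is constant and $F_w$ is modelled on $F_0$.

\begin{proposition}\label{prop:oscillate}
If $F_w$ is not modelled on $F_0$, then $S<c_n$ at some point, and $\Ric$ has a
negative eigenvalue at some point. In particular, $\inf S<c_n<\sup S$.
\end{proposition}

\begin{proof}
Let $e=\Psi_t/|\Psi_t|$. Since the slices lie in Lagrangian planes,
$\sigma|_{e^\perp}=0$. Taking a trace gives $\sigma(e,e,\cdot)|_{e^\perp}=0$.
For $X=(w_lv_l)_l\in e^\perp$, formula \eqref{eq:Psit} gives
\[
 A(X,X)=\frac{\langle D_X\Psi_t,iX\rangle}{|\Psi_t|}
 =-\frac{\tau}{|\Psi_t|}\sum_l\epsilon_lv_l^2 .
\]
Take a time at which $u'=0$, so that $|W|=|\tau|$, and let $x$ be the $j$-th
coordinate vector. At the corresponding point of the unit sphere,
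$|\Psi_t|=|\tau|/(|w_0||w_j|)$. Up to a common sign, the eigenvalues of $A$ are
therefore $b_l/\sqrt{b_j}$, $l\ne0,j$. Since $a=-\tr A$,
\[
 S=\frac{(\beta-b_j)^2+3\sum_{l\ne j}b_l^2}{b_j},\qquad
 G(e,e)=\frac{(\beta-b_j)^2+\sum_{l\ne j}b_l^2}{b_j}.
\]

At a minimum of $u$ we have $\beta\le1$. Choose $b_j$ largest, so that
$b_j\ge\beta/n$. Then
\[
 S\le\frac{(\beta-b_j)(\beta+2b_j)}{b_j}=\frac{\beta^2}{b_j}+\beta-2b_j
 \le c_n\beta\le c_n .
\]
At a maximum of $u$ we have $\beta\ge1$. Choose $b_j$ smallest, so that
$b_j\le\beta/n$. Then
\[
 G(e,e)\ge\frac n{n-1}\,\frac{(\beta-b_j)^2}{b_j}\ge(n-1)\beta\ge n-1 .
\]
In either case, equality throughout forces $b_l=1/n$ for all $l$, which is
excluded. The last assertion follows from \eqref{eq:gram}.
\end{proof}

\begin{remark}\label{rem:examples}
Let $b_1,\dots,b_n$ be positive with sum $1$. Up to a unitary transformation
and a linear change of $t$, the corresponding solution with constant $u$ gives
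the normalization of
\[
 \bigl(e^{it},\,b_1^{-1/2}e^{-ib_1t}x_1,\dots,b_n^{-1/2}e^{-ib_nt}x_n\bigr).
\]
It closes up when the $b_j$ are rational. Its $S$ is independent of $t$ and
tends uniformly to $c_n$ as $b\to(1/n,\dots,1/n)$. By the proof above,
$\max S>c_n$ unless the $b_j$ are equal.
\end{remark}

\subsection{Cubic forms with a linear factor}

We use Berwald's theorem in the following form; see \cite[Section 4]{NP} and
\cite{NS}. Consider a hypersurface of dimension at least two in affine space,
with a transversal field whose fundamental form $A$ is nondegenerate. If its
cubic form is $k\odot A$ for some one-form $k$, then it lies on a nondegenerate
quadric. The hypothesis is projectively invariant. Indeed, adding
$\varphi(X)Y+\varphi(Y)X$ to the ambient connection leaves $A$ unchanged and
subtracts $\varphi\odot A$ from the cubic form. By central projection, the
theorem thus applies locally to hypersurfaces of a round sphere.

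\begin{proposition}\label{prop:quadric}
Let $F$ be a complete minimal Legendrian immersion, $n\ge3$. Suppose that on
some open set there is a smooth unit vector field $e$ such that
$\sigma|_{e^\perp}=0$ and $\sigma(e,\cdot,\cdot)|_{e^\perp}$ is definite. Then
$F$ is modelled on some $F_w$.
\end{proposition}

\begin{proof}
Taking a trace shows that $A_ee=ae$, so \eqref{eq:T1}--\eqref{eq:T3} hold with
$P=0$. By \eqref{eq:T3} and Lemma~\ref{lem:alg}, $h|_\HH=\kappa A$ for a smooth
function $\kappa$. This is symmetric, so $\HH$ is integrable. Let $\Sigma$ be a
small connected piece of a leaf. Comparing \eqref{eq:T2} with the case $X=e$ of
\eqref{eq:T3} gives
\begin{equation}\label{eq:berwald}
 \nabla'A=k\odot A\qquad\text{on }\Sigma .
\end{equation}
Put $\nu=(i-\kappa)e$. For $X,Y$ tangent to $\Sigma$, \eqref{eq:gaussformula}
becomes
\begin{equation}\label{eq:leaf}
 D_XY=\nabla'_XY+A(X,Y)\nu-\langle X,Y\rangle F,\qquad D_Xe=(\kappa+i)AX .
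\end{equation}
Since $\nabla'A$ is symmetric on $\Sigma$, the flatness of $D$ applied to $e$
reduces to $X(\kappa)AY=Y(\kappa)AX$. As $A$ has rank $n-1\ge2$, $\kappa$ is
constant on $\Sigma$. Hence $D_X\nu=-(1+\kappa^2)AX$.

It follows that the Lagrangian plane $\Pi=\R F\oplus T\Sigma\oplus\R\nu$ is
constant along $\Sigma$. In the unit sphere of $\Pi$, the hypersurface $\Sigma$
with transversal $\nu$ has fundamental form $A$ and cubic form
\eqref{eq:berwald}. By Berwald's theorem, the cone over $\Sigma$ is open in a
nondegenerate quadric cone of $\Pi$. This quadric is Lorentzian, because $A$ is
definite. An orthonormal basis of $\Pi$ is a unitary basis of $\C^{n+1}$. After
a unitary transformation we may thus assume that $\Pi=\R^{n+1}$, and that
$\Sigma$ lies in
\[
 \Bigl\{z:\ \sum_j\epsilon_jz_j^2/r_j^2=0,\ z_0>0\Bigr\},\qquad r_j>0 .
\]

Let $\vartheta=\arg(i-\kappa)\in(0,\pi)$. Solve \eqref{eq:ode} with
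$w(0)=(r_0e^{i\vartheta},r_1,\dots,r_n)$; then $\im W(0)\neq0$. Put
$U=\diag(e^{-i\vartheta},1,\dots,1)$. The map $U\Psi(0,y)=(r_jy_j)_j$
parametrizes the quadric cone. By \eqref{eq:Psit},
\[
 U\Psi_t(0,y)=\overline{W(0)}\,(\epsilon_jy_j/r_j)_j .
\]
The real vector $(\epsilon_jy_j/r_j)_j$ is normal to the quadric in $\Pi$, so
it is a multiple of $\nu$. Also $\overline{W(0)}\,\nu\in\R e$, by the choice of
$\vartheta$. Thus $F$ and $UF_w$ both contain $\Sigma$ and have the same
tangent spaces along it.

Minimal submanifolds of the sphere are real analytic, and the minimal surface
system is elliptic. By uniqueness in the Cauchy--Kovalevskaya theorem, $F$ and
$UF_w$ have the same image near $\Sigma$. The resulting local isometry extends
to an isometry $\widetilde M\to\R\times\Sph^{n-1}$, since both manifolds are
complete, simply connected and analytic \cite[Chapter VI, Section 6]{KN}. By
analyticity it identifies the two immersions everywhere.
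\end{proof}

\section{Parallel fields and the noncompact case}\label{sec:noncompact}

Below $d_n$, only the Calabi immersion has a parallel vector field. A flux
argument shows that a Calabi neck cannot be capped off. Together these facts
prove Theorem~\ref{thm:ricci}(a).

\begin{lemma}\label{lem:parallel}
Let $F$ be a complete minimal Legendrian immersion with $n\ge3$ and
$\sup S<d_n$. If $\widetilde M$ carries a parallel unit vector field $e$, then
$F$ is modelled on $F_0$.
\end{lemma}

\begin{proof}
We may assume that $M=\widetilde M=\R\times N$ and $e=\partial_t$. We use a
unital algebra of the kind familiar from affine differential geometry (compare
\cite{Hildebrand}). On the orthogonal sum $V=\R\mathbf 1\oplus T_pM$, with
$|\mathbf 1|=1$, define a commutative product with unit $\mathbf 1$ by
\[
 X\circ Y=\langle X,Y\rangle\mathbf 1+A_XY .
\]
The form $C(x,y,z)=\langle x\circ y,z\rangle$ is symmetric, and
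$|C|^2=1+3n+S$. The multiplication operators satisfy
$\tr L_x=(n+1)\langle x,\mathbf 1\rangle$. By \eqref{eq:gauss}, $[L_X,L_Y]$
equals $R(X,Y)$ on $T_pM$ and annihilates $\mathbf 1$. Hence $L_e$ commutes
with every $L_x$, and its eigenspaces are orthogonal ideals. There are at least
two of them, because $L_e\mathbf 1=e$.

Suppose $V=V_1\oplus V_2$ is an orthogonal sum of nonzero ideals of dimensions
$m_1,m_2$, and write $\mathbf 1=u_1+u_2$. Then $L_{u_j}$ is the projection onto
$V_j$, so $m_j=(n+1)|u_j|^2$. Take an orthonormal basis of $V_j$ containing
$u_j/|u_j|$. The components of $C$ involving that vector contribute
$(3m_j-2)/|u_j|^2$ to $|C|^2$. Therefore
\[
 S\ge3n+5-2(n+1)\Bigl(\frac1{m_1}+\frac1{m_2}\Bigr).
\]
If $m_1,m_2\ge2$, the right side is at least $d_n$. Since $n+1\ge4$, three or
more eigenspaces could be grouped into two such ideals. So $L_e$ has exactly
two eigenspaces, of dimensions $1$ and $n$.

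In particular $L_e$ satisfies a quadratic equation, so $A_ee=ae$. Both
eigenvalues occur on the span of $\mathbf 1$ and $e$. Hence $A=\mu I$ on
$e^\perp$, with $\mu^2-a\mu-1=0$ and $a=-(n-1)\mu$. After replacing $e$ by $-e$
if necessary, $\mu=-1/\sqrt n$ everywhere, and $S=c_n+|P|^2$.

We now separate the variables as in \cite[Section 6]{LSY}. For $X\perp e$,
formula \eqref{eq:gaussformula} gives $D_Xe=-iX/\sqrt n$ and
$D_ee=(n-1)ie/\sqrt n-F$. Put
\[
 q=e^{-i\sqrt n\,t}\,\frac{F-i\sqrt n\,e}{\sqrt{n+1}},\qquad
 \psi=e^{it/\sqrt n}\,\frac{\sqrt n\,F+ie}{\sqrt{n+1}} .
\]
Then $q$ is a constant unit vector, $\psi$ is independent of $t$, and
$d\psi(X)=\sqrt{(n+1)/n}\,e^{it/\sqrt n}X$. So $\psi$ is a Legendrian immersion
of $N$ into the unit sphere of the complex hyperplane $q^\perp$. Its metric is
$\frac{n+1}ng$ and its cubic form is $\frac{n+1}nP$. Thus $\psi$ is complete
and minimal, and
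\[
 \sup S_\psi=\frac n{n+1}\sup|P|^2<\frac n{n+1}(d_n-c_n)=c_{n-1}.
\]
By \eqref{eq:gram} and Myers' theorem, $N$ is compact. By
Theorem~\ref{thm:LSY}, or by \cite{YKM} when $n=3$, $\psi$ is totally geodesic.
Finally,
\[
 F=\frac{e^{i\sqrt n\,t}q+\sqrt n\,e^{-it/\sqrt n}\psi}{\sqrt{n+1}},
\]
which is \eqref{eq:calabi} with $\theta=t/\sqrt n$.
\end{proof}

The next lemma is an application of the balancing formula of \cite{KKS}.

\begin{lemma}\label{lem:neck}
Let $F$ be a complete minimal Legendrian immersion of a simply connected
manifold $M$. Suppose that $(M,F,p_m)$ converges smoothly to an immersion
modelled on $F_0$. Then $M$ has at least two ends.
\end{lemma}

\begin{proof}
After a unitary transformation, the limit lifts to $F_0$. Let
$K=\diag(in,-i,\dots,-i)$. Since $K$ is skew and $\Delta F=-nF$, the tangential
part $(KF)^\top$ is divergence-free on $M$.

The map $F_0$ is injective on the slice $\{\theta=0\}$. This slice therefore
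projects to an embedded two-sided sphere $\Sigma$ in $M_\infty$. Along it,
$KF_0=\partial_\theta F_0$ is a nowhere vanishing normal field of $\Sigma$ in
$M_\infty$. Hence, for large $m$, the flux of $(KF)^\top$ through
$\phi_m(\Sigma)$ is nonzero. This hypersurface separates $M$, because $M$ is
simply connected. By the divergence theorem, neither side has compact closure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ricci}(a)]
We may assume that $M=\widetilde M$. Let $\gamma$ be a ray in $M$. A
subsequence of $(M,F,\gamma(m))$ converges to a complete limit with $\Ric\ge0$
and $\sup S<d_n$, and this limit contains a line. By the Cheeger--Gromoll
theorem \cite{CG} it has a parallel unit vector field, so it is modelled on
$F_0$ by Lemma~\ref{lem:parallel}. By Lemma~\ref{lem:neck}, $M$ has at least
two ends and hence contains a line itself. The splitting theorem and
Lemma~\ref{lem:parallel} now apply to $M$.
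\end{proof}

\begin{corollary}\label{cor:complete}
A complete minimal Legendrian immersion with $n\ge3$ and $S\le c_n$ is totally
geodesic or modelled on $F_0$.
\end{corollary}

\begin{proof}
By \eqref{eq:gram}, $\Ric\ge0$. Apply Theorem~\ref{thm:LSY} if $\widetilde M$
is compact, and Theorem~\ref{thm:ricci}(a) otherwise.
\end{proof}

\section{Nonnegative Ricci curvature in dimension three}\label{sec:three}

We use the curvature identity for $G$ and the derivative computation of
\cite[Section 2]{LSY}. There they are combined with the Simons identity
weighted by $S$. The Ricci bound lets us take a constant weight instead, and
the resulting polynomial is nonnegative on the whole range $0\le G\le2g$.

Let $n=3$, and let $2\ge g_1\ge g_2\ge g_3\ge0$ be the eigenvalues of $G$. In
dimension three the Ricci tensor determines the curvature. In an eigenframe,
the sectional curvatures are $K_{ij}=1+g_k-S/2$ for $\{i,j,k\}=\{1,2,3\}$.
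Consequently $\sum_{i,j}|[A_i,A_j]|^2=4|G|^2-S^2$, and \eqref{eq:simons} gives
\begin{equation}\label{eq:simons3}
 \tfrac12\Delta S=|T|^2+4S+S^2-5|G|^2 .
\end{equation}
Put $\Gamma=\frac12\nabla S=\diver G$ and
\[
 \Xi_i=\Gamma_i+G_{jk}\nabla_jG_{ik}-G_{ij}\Gamma_j .
\]
The Ricci identity gives
$G_{jk}[\nabla_i,\nabla_j]G_{ik}=\sum_{i<j}K_{ij}(g_i-g_j)^2$. Also
$\sum_{i<j}(g_i-g_j)^2=3|G|^2-S^2$. Hence
\begin{equation}\label{eq:div}
 \diver\Xi=\mathcal D+\mathcal P,
\end{equation}
where
\begin{gather*}
 \mathcal D=|T|^2+\nabla_iG_{jk}\nabla_jG_{ik}-|\Gamma|^2,\\
 \mathcal P=4S-2|G|^2+\chi,\qquad \chi=\sum_{i<j}(g_k-S/2)(g_i-g_j)^2 .
\end{gather*}

\begin{lemma}\label{lem:D}
One has $\mathcal D\ge\frac15|\Gamma|^2$. If $\mathcal D=0$, then each matrix
$(T_{abjk})_{a,b}$ lies in the span of $A_1,A_2,A_3$.
\end{lemma}

\begin{proof}
Let $E_{ijk}=\sigma_{iab}T_{abjk}$, and let $E^s$ be its symmetrization. Since
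$\nabla_iG_{jk}=E_{jik}+E_{kij}$,
\[
 \nabla_iG_{jk}\nabla_jG_{ik}=|E|^2+3E_{ijk}E_{jik}
 =-\tfrac12|E|^2+\tfrac92|E^s|^2 .
\]
We have $\tr E^s=\frac23\Gamma$, so
$|E^s|^2\ge\frac35|\tr E^s|^2=\frac4{15}|\Gamma|^2$. Thus
$\mathcal D\ge|T|^2-\frac12|E|^2+\frac15|\Gamma|^2$. In an eigenframe the $A_i$
are orthogonal, with $|A_i|^2=g_i\le2$. Bessel's inequality gives
$|E|^2\le2|T|^2$, and equality requires the stated condition.
\end{proof}

\begin{lemma}\label{lem:P}
One has $\mathcal P\ge0$. Equality holds only if $(g_1,g_2,g_3)$ is $(0,0,0)$,
$(2,\frac23,\frac23)$, $(2,2,0)$ or $(2,2,2)$.
\end{lemma}

\begin{proof}
Suppose first that $g_1=2$. Put $x=g_2+g_3$ and $y=g_2g_3$. Expanding gives
\[
 \mathcal P=-x^3+8x-8+(4x-6)y .
\]
By \eqref{eq:gram}, $\frac43\le x\le4$. We use $y\le x^2/4$, $y\ge0$ and
$y\ge2x-4$ on the three intervals below, respectively. The last of these is
$(2-g_2)(2-g_3)\ge0$. We obtain
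\[
 \mathcal P\ge
 \begin{cases}
 \frac12(3x-4)(4-x),&\frac43\le x\le\frac32,\\
 (2-x)(x^2+2x-4),&\frac32\le x\le2,\\
 (x-2)^2(4-x),&2\le x\le4.
 \end{cases}
\]
So $\mathcal P\ge0$, with equality only for the three nonzero triples listed.

Every other nonzero case has the form $\lambda G$, with $g_1=2$ and
$0<\lambda<1$. Only the term $k=1$ of $\chi$ can be positive, and
$g_1-S/2\le1$. Hence $\chi\le(g_2-g_3)^2<|G|^2$. It follows that
$\mathcal P(\lambda G)/\lambda=4S-2\lambda|G|^2+\lambda^2\chi$ is strictly
decreasing on $(0,1]$. Therefore
$\mathcal P(\lambda G)>\lambda\mathcal P(G)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ricci}(b)]
We may assume that $M=\widetilde M$. Suppose first that $M$ is compact.
Integrating \eqref{eq:div} gives $\mathcal D=\mathcal P=0$. By continuity, the
spectrum of $G$ is constant and equal to one of the four triples of
Lemma~\ref{lem:P}. For $(0,0,0)$ and $(2,\frac23,\frac23)$ we have $S\le c_3$,
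and Corollary~\ref{cor:complete} applies. For $(2,2,2)$ the metric is flat.

In the case $(2,2,0)$, let $e_3$ be a local unit field spanning $\ker G$. Then
$A_{e_3}=0$, so every $A_i$ annihilates $e_3$. Lemma~\ref{lem:D} gives
$T(e_3,\cdot,\cdot,\cdot)=0$. Differentiating $A_{e_3}=0$ now shows that
$\nabla_Xe_3\in\ker G$ for all $X$, so $e_3$ is parallel. This contradicts
$\Ric(e_3,e_3)=2$.

Now let $M$ be noncompact, with scalar curvature $s=6-S\ge0$. Since $d_3=6$,
part (a) applies unless $\inf s=0$, which we assume. From \eqref{eq:simons3}
and $|\Ric|^2\le s^2$,
\[
 \tfrac12\Delta s=-|T|^2-4s-s^2+5|\Ric|^2\le-4s(1-s).
\]
By the strong maximum principle, $s\equiv0$ or $s>0$. Suppose $s>0$, and choose
$p_m$ with $s(p_m)\to0$. A subsequential limit at these points has $s=0$ at the
base point, and hence everywhere. So for some $m$ we have $0<s\le\frac12$, and
thus $\Delta s+4s\le0$, on the ball of radius $2$ about $p_m$. The first
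Dirichlet eigenvalue of this ball is then at least $4$. Cheng's comparison
theorem \cite{Cheng} bounds it by $\pi^2/4$, a contradiction. Hence $s\equiv0$,
so $\Ric=0$ and $M$ is flat.
\end{proof}

\section{The transverse cubic and the proof of the main theorem}\label{sec:main}

We show that an immersion whose cubic form stays close to that of $F_0$ has
$P\equiv0$. Compactness then completes the proof.

Let $\mathcal O_p$ be the set of cubics on $T_pM$ of the form
\[
 \sigma_0(v,v,v)=\frac1{\sqrt n}\bigl((n+2)\langle v,\xi\rangle^3
 -3\langle v,\xi\rangle|v|^2\bigr),\qquad|\xi|=1 .
\]
For $F_0$ we have $\sigma\in\mathcal O$ and $\nabla\sigma=0$.

\begin{proposition}\label{prop:linear}
For each $n\ge3$ there is $\eta_n>0$ such that every complete minimal
Legendrian immersion satisfying
$\dist(\sigma,\mathcal O)+|\nabla\sigma|\le\eta_n$ everywhere is modelled on
some $F_w$.
\end{proposition}

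\begin{proof}
Assume the bound with a small number $\eta$ in place of $\eta_n$. The constants
in $O(\cdot)$ depend only on $n$. On the unit sphere, $\sigma_0(v,v,v)$ attains
its maximum only at $\xi$, and this maximum is nondegenerate. Hence
$\sigma(v,v,v)$ has a unique maximum point $e$, which is a smooth global vector
field with $A_ee=ae$. In the notation of Section~\ref{sec:prelim},
\[
 a=\frac{n-1}{\sqrt n}+O(\eta),\qquad A=-\frac1{\sqrt n}I+O(\eta),\qquad
 P=O(\eta).
\]
Since $a-2A$ is uniformly invertible, \eqref{eq:T1} gives $h=O(\eta)$. Put
$\rho=|P|+|\nabla'P|$. We claim that the rough Laplacian of $P$ satisfies
\begin{equation}\label{eq:key}
 \Delta'P=(n+1)P+O(\eta\rho).
\end{equation}
The point is that every error term contains the factor $\rho$.

By \eqref{eq:T3}, the four-tensor $(h(U)\odot A)(X,Y,Z)$ on $\HH$ is totally
symmetric up to $O(\rho)$. By Lemma~\ref{lem:alg}, the linear map sending
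$h|_\HH$ to the nonsymmetric part of this tensor has kernel exactly $\R A$.
Here $A$ ranges over a compact set of definite forms. Consequently
\[
 h|_\HH=\kappa A+O(\rho),\qquad\kappa=O(\eta).
\]
By \eqref{eq:T1} and \eqref{eq:T3}, as tensors on $\HH$,
\begin{equation}\label{eq:Tapprox}
 T(e,e,\cdot,\cdot)=\kappa(aA-2A^2)+O(\rho),\qquad
 T(e,\cdot,\cdot,\cdot)=k\odot A+O(\rho).
\end{equation}

Take an orthonormal frame with $e_1=e$, and put $h_l=h(e_l)$ and
$H_l=T(e,\cdot,\cdot,e_l)|_\HH$. The $\nabla'$-divergence of the left side of
\eqref{eq:T3} is $(\Delta\sigma)|_\HH-\sum_lh_l\odot H_l$. By \eqref{eq:T2},
$\nabla'_lA=H_l+O(\eta\rho)$. Taking the divergence of \eqref{eq:T3} therefore
gives
\begin{equation}\label{eq:lap}
 \Delta'P=(\Delta\sigma)|_\HH-2\sum_lh_l\odot H_l-(\diver'h)\odot A
 +O(\eta\rho).
\end{equation}
For a unit vector $x\in\HH$, we separate the term $l=1$ and use
\eqref{eq:Tapprox}:
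\begin{align*}
 \tfrac13\sum_l(h_l\odot H_l)(x,x,x)
 &=\langle k,x\rangle T(e,e,x,x)+\kappa\,T(e,x,x,Ax)+O(\eta\rho)\\
 &=\kappa\langle k,x\rangle\bigl(aA(x,x)-2|Ax|^2\bigr)\\
 &\qquad+\kappa\bigl(2\langle k,x\rangle|Ax|^2
 +\langle k,Ax\rangle A(x,x)\bigr)+O(\eta\rho)\\
 &=\kappa\langle ak+Ak,x\rangle A(x,x)+O(\eta\rho).
\end{align*}
The terms in $|Ax|^2$ have cancelled, so this sum also has the form $v\odot A$,
up to $O(\eta\rho)$.

We next evaluate \eqref{eq:simons} on $\HH$, using Greek indices for $\HH$.
With respect to $\R e\oplus\HH$,
\[
 A_\beta=\begin{pmatrix}0&(Ae_\beta)^{\mathsf T}\\ Ae_\beta&P_\beta\end{pmatrix},
 \qquad P_\beta=P(e_\beta,\cdot,\cdot).
\]
Since $P_\beta$ is trace-free, $G_{1\beta}=\langle A,P_\beta\rangle=O(\eta|P|)$.
Also $G_{\beta\gamma}=\frac2n\delta_{\beta\gamma}+O(\eta)$. In
$\tr(A_\beta A_\gamma A_\delta)$, only the terms containing one or three of the
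blocks $P$ survive. Hence
\[
 \tr(A_\beta A_\gamma A_\delta)=\frac3nP_{\beta\gamma\delta}+O(\eta|P|).
\]
The contributions $-\frac6nP$ and $\frac6nP$ in \eqref{eq:simons} cancel,
leaving $(\Delta\sigma)|_\HH=(n+1)P+O(\eta\rho)$.

Thus \eqref{eq:lap} takes the form
\[
 \Delta'P=(n+1)P+v\odot A+O(\eta\rho)
\]
for some $v\in\HH$. Both $P$ and $\Delta'P$ are trace-free, whereas
$\tr(v\odot A)=(\tr A+2A)v$. The operator
$\tr A+2A=-\frac{n+1}{\sqrt n}I+O(\eta)$ is uniformly invertible. So
$v=O(\eta\rho)$, which proves \eqref{eq:key}.

For $\eta$ small in terms of $n$, it follows that
\[
 \tfrac12\Delta|P|^2\ge|\nabla'P|^2+(n+1)|P|^2-C\eta|P|\bigl(|P|+|\nabla'P|\bigr)
 \ge n|P|^2 .
\]
The function $|P|^2$ is bounded, and $M$ is complete with Ricci curvature
bounded below. The Omori--Yau maximum principle \cite{Yau} gives $P\equiv0$.
Since $A$ is definite, Proposition~\ref{prop:quadric} applies.
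\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that no $\varepsilon_n$ exists. Then there are complete minimal
Legendrian immersions $F_m$ of $M_m$ with $S\le c_n+1/m$, none of which is
totally geodesic or modelled on an $F_w$. By Proposition~\ref{prop:linear},
there are points $p_m\in M_m$ at which
$\dist(\sigma,\mathcal O)+|\nabla\sigma|>\eta_n$.

A subsequence of $(M_m,F_m,p_m)$ converges to a complete limit with $S\le c_n$.
At its base point, $\dist(\sigma,\mathcal O)+|\nabla\sigma|\ge\eta_n$, so it is
not modelled on $F_0$. By Corollary~\ref{cor:complete} it is totally geodesic,
and in particular compact. For large $m$, the embedding
$\phi_m:M_\infty\to M_m$ is then a diffeomorphism, and $\max_{M_m}S\to0$.
Theorem~\ref{thm:LSY} now shows that $F_m$ is totally geodesic for large $m$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
By Theorem~\ref{thm:main}, $F$ is modelled on some $F_w$, so $\widetilde M$ is
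diffeomorphic to $\R\times\Sph^{n-1}$. If $F_w$ is not modelled on $F_0$,
Proposition~\ref{prop:oscillate} contradicts each of the four conditions.
\end{proof}

\begin{remark}\label{rem:integral}
After decreasing $\varepsilon_n$, Theorem~\ref{thm:main} also holds under the
assumption
\[
 \int_{B_1(p)}(S-c_n)_+^{n/2}\le\varepsilon_n\qquad\text{for every }p\in M,
\]
where $B_1(p)$ is the intrinsic unit ball. To see this, take a sequence of
immersions for which these integrals tend to zero uniformly. Every smooth limit
has $S\le c_n$, so the proof above applies once $S$ is known to be uniformly
bounded.

Suppose instead that $S(p_m)\to\infty$. Choose $q_m$ maximizing
$(1-d(p_m,\cdot))^2S$ on $B_1(p_m)$, and put $\lambda_m^2=S(q_m)\to\infty$. For
large $m$ we have $S\le4\lambda_m^2$ on the ball of radius $1/\lambda_m$ about
$q_m$. Interior estimates at this scale give $S\ge\lambda_m^2/2$ on a smaller
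ball of volume at least $c\lambda_m^{-n}$, with $c=c(n)>0$. The integral over
$B_1(q_m)$ is therefore bounded away from zero, a contradiction.
\end{remark}

\end{document}
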